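\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ootimes}{\otimes\cdots\otimes}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}

\title{On the rank of tensor products of monomials in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partially symmetric rank, tensor rank, monomial, $W$-state, supernatural bundle}
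\subjclass[2020]{15A69; 14N07}

\begin{document}

\begin{abstract}
Ballico, Bernardi, Christandl and Gesmundo gave an upper bound for the partially symmetric rank of a tensor product of $W$-states $x^{d-1}y$. We consider a tensor product of arbitrary monomials, each in any number of variables. Let $a_i$ and $b_i$ be the smallest and the largest exponent of the $i$-th monomial, and let $c$ be the product of the cactus ranks of the monomials. We prove that the partially symmetric rank is at most $c\bigl(1+\sum_i \frac{b_i-a_i}{a_i+1}\bigr)$. Once the other exponents are fixed, this number is exactly the partially symmetric rank, and also the tensor rank, for all sufficiently large $b_i$. For the partially symmetric rank, no condition is needed on the factors of the form $(x_0\cdots x_{n-1})^ax_n^b$ with $a\le b$.
\end{abstract}

\maketitle

\section{Introduction}

Let $T\in S^{d_1}\CC^{n_1+1}\ootimes S^{d_k}\CC^{n_k+1}$. Its \emph{partially symmetric rank} $R_\bd(T)$ is the least number of tensors $v_1^{\otimes d_1}\ootimes v_k^{\otimes d_k}$ with sum $T$. Allowing all decomposable tensors of order $d_1+\cdots+d_k$ as summands gives the \emph{tensor rank} $R(T)\le R_\bd(T)$.

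For the $W$-states $W_d=x^{d-1}y$, with $d_i\geq 3$, the main theorem of \cite{BBCG} is the inequality
\begin{equation}\label{eq:BBCG}
R_\bd(W_{d_1}\ootimes W_{d_k})\le 2^{k-1}(d_1+\cdots+d_k).
\end{equation}
Here we replace the $W$-states by arbitrary monomials, and we look for the exact rank. Throughout the paper
\[
T=M_1\ootimes M_k,\qquad M_i=x_{i0}^{a_{i0}}\cdots x_{in_i}^{a_{in_i}}\in S^{d_i}\CC^{n_i+1},\qquad 1\le a_{i0}\le\cdots\le a_{in_i},\quad n_i\ge1 .
\]
We write $a_i=a_{i0}$ and $b_i=a_{in_i}$ for the extreme exponents, and we put
\[
s_i=d_i-b_i,\qquad c=\prod_{i=1}^k\prod_{j<n_i}(a_{ij}+1),\qquad
\Phi(T)=c\left(1+\sum_{i=1}^k\frac{b_i-a_i}{a_i+1}\right).
\]

\subsection{Motivations}
A single monomial is well understood. For $k=1$, the cactus rank is $c$ by \cite{RS} and the Waring rank is $\Phi(T)$ by \cite{CCG}. The tensors $T$ are precisely the multihomogeneous monomials, so computing $R_\bd(T)$ is the Waring problem for monomials on a Segre--Veronese variety. In physical terms, they are the occupation number states of a system with $k$ species of bosons.

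The problem does not reduce to the case $k=1$, because rank is not multiplicative: $W_3\otimes W_3$ has rank $8$ and not $9$ (\cite{CJZ,CF}). Canino, Casarotti and Santarsiero \cite{CCS} lowered the right hand side of \eqref{eq:BBCG} to $2^{k-1}(d_1+\cdots+d_k-2k+2)$, which is $\Phi(T)$ in that case. For two binary monomials, Ga\l\k{a}zka \cite{Gal23} proved $R_\bd(T)\le\Phi(T)$, with equality if $a_i=b_i$ for some $i$ or if $b_i=a_i+1$ for both; see also \cite[Prop.~4.3]{BBGOV}. All these results concern factors in two variables.

\subsection{Main contributions and structure of the paper}
We call $M_i$ \emph{uniform} if $a_{i0}=\cdots=a_{i,n_i-1}$, that is, if it has the form $(x_0\cdots x_{n-1})^ax_n^b$ with $a\le b$. Binary monomials are uniform. Set
\[
N=n_1!\cdots n_k!\;c\,(s_1+\cdots+s_k)^2,
\]
and note that $N$ does not depend on $b_1,\dots,b_k$.

\begin{theorem}\label{thm:main}
Let $T=M_1\ootimes M_k$ be a tensor product of monomials.
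\begin{enumerate}[\rm(i)]
\item One always has $R(T)\le R_\bd(T)\le\Phi(T)$.
\item If each $M_i$ is uniform or satisfies $b_i\ge N$, then $R_\bd(T)=\Phi(T)$.
\item If each $M_i$ is binary or satisfies $b_i\ge N$, then $R(T)=R_\bd(T)=\Phi(T)$.
\end{enumerate}
\end{theorem}

For example, the $k$-th tensor power of $x_0\cdots x_{n-1}x_n^b$ has partially symmetric rank $2^{nk-1}(k(b-1)+2)$ for all $n,k,b\geq 1$. The special case $n_i=a_i=1$ of the theorem says that the improvement of \eqref{eq:BBCG} in \cite{CCS} is optimal. We do not know whether $R_\bd(T)=\Phi(T)$ holds with no hypothesis at all; see Section~\ref{sec:conclusions}.

Section~\ref{sec:prelim} contains two lemmas on the sections of a vector bundle restricted to a decomposition. Part (i) is proved in Section~\ref{sec:upper} by an explicit decomposition. In Section~\ref{sec:lower} we apply the two lemmas to the supernatural bundles of Eisenbud and Schreyer. This settles products of uniform monomials, even in the presence of one further factor that has three variables or satisfies $b_i\ge s_i$ (Prop.~\ref{prop:one}). With several non-uniform factors, the same method misses $\Phi(T)$ by an amount independent of the $b_i$. Section~\ref{sec:rigid} removes this error by analyzing the case of equality in one of the lemmas, and completes the proof of Theorem~\ref{thm:main}.

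\section{Notation and Preliminaries}\label{sec:prelim}

Put $\delta_{ij}=a_{ij}+1$ and $\delta_i=\delta_{i0}$. Let $\eta_{i0},\dots,\eta_{in_i}$ be the coordinates dual to $x_{i0},\dots,x_{in_i}$.

To treat both ranks together, we allow each $M_i$ to be either \emph{kept} or \emph{split}. A kept monomial contributes one copy of $(\PP^{n_i},\Oo(d_i))$, and a split one contributes $d_i$ copies of $(\PP^{n_i},\Oo(1))$. We call these copies the \emph{slots} of $M_i$. Let $(Y,L)$ be the product of all slots, so that $T\in H^0(L)^*$. Let $X\subseteq Y$ be a set of minimal cardinality such that $T$ is a linear combination of evaluations at the points of $X$. Then
\[
R(T)\le |X|\le R_\bd(T).
\]
Equality holds on the left if all monomials are split, and on the right if all are kept.

Let $Z_i\subseteq\PP^{n_i}$ be the scheme defined by the powers $\eta_{ij}^{\delta_{ij}}$ with $j<n_i$. It is supported at $[x_{in_i}]$. Embed it diagonally in the slots of $M_i$, and let $Z=Z_1\times\cdots\times Z_k\subseteq Y$. This is a local Gorenstein scheme of degree $c$, with coordinate ring
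\[
A=\CC[\eta_{ij}: j<n_i]/(\eta_{ij}^{\delta_{ij}}).
\]
We write $\bar f$ for the restriction of a section $f$ to $Z$. In the chart $\eta_{in_i}=1$, and up to a nonzero constant, $T(f)$ is the coefficient of $\prod_{i}\prod_{j<n_i}\eta_{ij}^{a_{ij}}$ in $\bar f$. Thus $T$ factors through $L|_Z$ and is nonzero on its socle. For a vector bundle $E$ on $Y$, put $E^\vee=E^*\otimes L$. It follows that $T$ induces a perfect pairing between $E|_Z$ and $E^\vee|_Z$.

\subsection*{Notation}
For the lower bounds we use a chart that contains $X$ as well as $Z$. For each $i$, choose a linear form that vanishes neither at $[x_{in_i}]$ nor at the projection of any point of $X$ to a slot of $M_i$, and set it equal to $1$ in each of these slots. A slot $p$ of $M_i$ then has affine coordinates $\eta_{pj}$, $j<n_i$. The ring $A$ has the same presentation as before, and $\bar\eta_{pj}=\eta_{ij}$. We write $E(p)$ for the twist of $E$ by the hyperplane bundle of the slot $p$, and we identify $E(p)$ with $E$ over the chart.

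For a subspace $V\subseteq H^0(E)$, let $V|_X$ be its image in $E|_X$ and let $h(V)=\dim V|_X$. We write $f\equiv g$ if two sections agree on $X$. We say that $V$ \emph{interpolates} if it maps onto $E|_Z$, and that $E$ interpolates if $H^0(E)$ does. If $E$ interpolates, so does $E(p)$.

\subsection{Two lemmas}
The first lemma is the principle behind the vector bundle flattenings of \cite{LO,Gal17}, together with Sylvester's rank inequality.

\begin{lemma}\label{lem:apolar}
Let $E$ be a vector bundle of rank $\rho$ on $Y$.
\begin{enumerate}[\rm(a)]
\item If $E^\vee$ interpolates, then $f\equiv0$ implies $\bar f=0$ for $f\in H^0(E)$. In that case $h(V)\ge\rho c$ for every interpolating $V\subseteq H^0(E)$.
\item For all $V\subseteq H^0(E)$ and $V'\subseteq H^0(E^\vee)$, we have $\rho|X|\ge h(V)+h(V')-\rho c$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f\equiv0$, then $T(\langle f,g\rangle)=0$ for all $g\in H^0(E^\vee)$. The pairing on $Z$ is perfect, so (a) follows.

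By the minimality of $X$, all coefficients in the decomposition of $T$ are nonzero. Hence they define a perfect pairing between $E|_X$ and $E^\vee|_X$, which have dimension $\rho|X|$. Its restriction to $V|_X\times V'|_X$ has rank at least $h(V)+h(V')-\rho|X|$. This restriction is $(f,g)\mapsto T(\langle f,g\rangle)$, which depends only on $\bar f$ and $\bar g$. So its rank is at most $\rho c$.
\end{proof}

The second lemma is where we use that $X$ is reduced. It adapts the colon ideal argument of \cite{CCG}, and it is closely related to the formula for the rank of a matrix pencil in \cite{JJ}. Summing increments of a Hilbert function along a chain of multidegrees is also the method of \cite{HJKKS}, where it gives the cactus rank of one monomial regarded as a tensor.

\begin{lemma}\label{lem:growth}
Let $p$ be a slot of $M_i$, and let $E$ be a bundle of rank $\rho$ such that $E(p)^\vee$ interpolates. Let $V\subseteq H^0(E)$ interpolate, and put
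\[
V^+=V+\textstyle\sum_{j<n_i}\eta_{pj}V\subseteq H^0(E(p)),\qquad V^\circ=\{g\in V:\eta_{p0}g\equiv0\}.
\]
Then $h(V^+)\ge h(V)+\rho c/\delta_i$. If equality holds, then:
\begin{enumerate}[\rm(a)]
\item for every $f\in V^+$ with $\bar f\in\eta_{i0}E|_Z$, there are $f'\in V$ and $g\in V^\circ$ with $f\equiv\eta_{p0}f'+g$;
\item $\eta_{ij}\bar g=0$ for all $g\in V^\circ$ and all $j<n_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:apolar}(a), $f\mapsto\bar f$ defines a surjection from $V^+|_X$ onto $E|_Z\cong A^\rho$. Compose it with the quotient map to $(A/\eta_{i0}A)^\rho$, a space of dimension $\rho c/\delta_i$. The composition kills $(\eta_{p0}V)|_X$. It also kills $V^\circ|_X$: if $g\in V^\circ$, then $\eta_{i0}\bar g=0$, so $\bar g$ is divisible by $\eta_{i0}^{a_i}$, and $a_i\ge1$.

These two spaces are the image and the kernel of multiplication by $\eta_{p0}$ on $V|_X$, so their dimensions add up to $h(V)$. Their sum is direct, because the first is supported where $\eta_{p0}\ne0$ and the second where $\eta_{p0}=0$. This proves the inequality. If equality holds, their sum is the whole kernel of the composition, which is (a).

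For (b), let $g\in V^\circ$. Since $\bar g$ is divisible by $\eta_{i0}$, part (a) gives $\eta_{pj}g\equiv\eta_{p0}f'+g'$ with $g'\in V^\circ$. Comparing supports, we get $\eta_{pj}g\equiv g'$. So multiplication by $\eta_{pj}$, which is diagonalizable on $E|_X$, preserves $V^\circ|_X$. On the image of $V^\circ|_X$ in $E|_Z$ it induces multiplication by $\eta_{ij}$. This operator is then both diagonalizable and nilpotent, hence zero.
\end{proof}

\section{Upper bounds for the partially symmetric rank}\label{sec:upper}

We obtain a decomposition from a partial fraction expansion. It extends the identity used for $W_3^{\otimes k}$ in \cite[Thm.~3.3]{BBCG}. The intermediate variables are handled by averaging over roots of unity, as for a single monomial in \cite{BBT}.

\begin{theorem}\label{thm:upper}
Every tensor product of monomials satisfies $R_\bd(T)\le\Phi(T)$.
\end{theorem}

\begin{proof}
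Let $\lambda_i$ be the functional that extracts the coefficient of $v^{b_i}$ from a polynomial in one variable $v$ of degree at most $a_i+b_i$. We first decompose $\lambda_1\ootimes\lambda_k$.

Choose a monic polynomial $D_i$ of degree $b_i-a_i$ with distinct roots. Let $P_i$ be the quotient in the division of $v^{b_i+1}$ by $D_i$, plus a constant; it has degree $\delta_i$. Let $\Gamma_i$ consist of the critical values of $P_i$ and of its values at the roots of $D_i$. We choose the constants so that the finite sets $\Gamma_1,\dots,\Gamma_k$ are pairwise disjoint.

For every $z\in\CC$, the polynomial $(P_i-z)D_i-v^{b_i+1}$ has degree at most $b_i-a_i$. So, at infinity,
\[
\frac1{(P_i-z)D_i}=v^{-b_i-1}+O(v^{-a_i-b_i-2}).
\]
Hence, if $\deg f\le a_i+b_i$, the sum of the finite residues of $f/((P_i-z)D_i)$ is $\lambda_i(f)$. For $z\notin\Gamma_i$ all poles are simple, and this says that
\begin{equation}\label{eq:lambda}
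\lambda_i[z]:=\lambda_i+\sum_{D_i(r)=0}\frac{\ev_r}{D_i'(r)\,(z-P_i(r))}
\quad\text{equals}\quad
\sum_{P_i(v)=z}\frac{\ev_v}{P_i'(v)D_i(v)} .
\end{equation}
The tensor $\bigotimes_i\lambda_i[z]$ is a rational function of $z$ with value $\bigotimes_i\lambda_i$ at infinity. Its poles are simple because the $\Gamma_i$ are disjoint. Therefore
\[
\bigotimes_i\lambda_i=\bigotimes_i\lambda_i[z]-\sum_{i=1}^k\ \sum_{D_i(r)=0}\frac{\ev_r\otimes\bigotimes_{l\ne i}\lambda_l[P_i(r)]}{D_i'(r)\,(z-P_i(r))},
\]
with $\ev_r$ placed in the $i$-th factor. Fix $z\notin\bigcup_i\Gamma_i$ and use \eqref{eq:lambda}. The right hand side becomes a linear combination $\lambda$ of at most
\[
\delta_1\cdots\delta_k\Bigl(1+\sum_i\frac{b_i-a_i}{\delta_i}\Bigr)
\]
evaluations at points of $\CC^k$. As such, $\lambda$ is defined on polynomials of every degree.

Now dehomogenize by $\eta_{i0}=1$, and let $\lambda$ act on the variables $v_i=\eta_{in_i}$. For $0<j<n_i$, let $\chi_{ij}=\delta_{ij}^{-1}\sum_\zeta\zeta\ev_\zeta$ act on $\eta_{ij}$, where $\zeta$ runs over the $\delta_{ij}$-th roots of unity. It sends $\eta_{ij}^e$ to $1$ if $e$ is congruent to $a_{ij}$ modulo $\delta_{ij}$, and to $0$ otherwise. The functional $\lambda\otimes\bigotimes\chi_{ij}$ is a combination of at most $\Phi(T)$ evaluations.

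Apply it to a monomial $\prod v_i^{m_i}\prod\eta_{ij}^{e_{ij}}$ of degree at most $d_i$ in the $i$-th group of variables, and suppose that the result is nonzero. Each $e_{ij}-a_{ij}$ is then a nonnegative multiple of $\delta_{ij}$. So $m_i\le a_i+b_i$ for all $i$. In this range $\lambda$ agrees with $\bigotimes\lambda_i$, which forces $m_i=b_i$. It follows that $e_{ij}-a_{ij}\le a_i<\delta_{ij}$, so $e_{ij}=a_{ij}$. On this one monomial the functional takes the value $1$. Hence it is a nonzero multiple of $T$.
\end{proof}

\section{Lower bounds via supernatural bundles}\label{sec:lower}

In this section all monomials are kept. We would like to apply Lemma~\ref{lem:growth} $b_i-a_i$ times in the $i$-th slot. Line bundles allow only $b_i-s_i$ steps, so we use bundles of higher rank. Put
\[
\sigma_i=\max_{1\le q\le n_i}\Bigl(\sum_{j=n_i-q}^{n_i-1}a_{ij}-\sum_{j=0}^{q-2}a_{ij}\Bigr)\le s_i .
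\]
If $M_i$ is uniform, then $\sigma_i=a_i$. If $n_i=2$, then $\sigma_i=a_{i1}$.

The bundles in the next lemma are those of \cite[\S6]{ES}. They play the role of the Young flattenings with which Oeding \cite{Oed} computed the border rank of ternary monomials and of the powers of $x_0\cdots x_n$.

\begin{lemma}\label{lem:bundle}
There is a bundle $E_i$ of rank $n_i!$ on $\PP^{n_i}$ such that $E_i$ and the bundles $E_i^*(d_i-t)$, for all $t\le b_i-\sigma_i$, interpolate on $Z_i$.
\end{lemma}

\begin{proof}
Write $n=n_i$. For $J\subseteq\{0,\dots,n-1\}$, let $\delta(J)=\sum_{j\in J}\delta_{ij}$, and let $z_q$ be the maximum of $\delta(J)$ over the sets with $q$ elements. Multiplication of binary linear forms is a finite flat map $\pi:(\PP^1)^n\to\PP^n$ of degree $n!$, with $\pi^*\Oo(1)=\Oo(1,\dots,1)$. Let
\[
E_i=\pi_*\Oo(z_1-1,\dots,z_n-1).
\]
Since $z_1<\cdots<z_n$, the K\"unneth formula gives
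\begin{equation}\label{eq:vanish}
H^q(E_i(m))=0\qquad\text{if } q\ge1,\ m\ge-z_q,\qquad\text{or if } q<n,\ m\le-z_{q+1}.
\end{equation}
By the Koszul resolution of $Z_i$, a bundle $E$ interpolates as soon as $H^{|J|}(E(-\delta(J)))=0$ for all $J\ne\emptyset$. For $E_i$, this is the first case of \eqref{eq:vanish}. For $E_i^*(d_i-t)$, let $J'$ be the complement of $J$ and let $q=|J'|<n$. By Serre duality, the group in question is dual to $H^q(E_i(t-b_i-1-\delta(J')))$. The definition of $\sigma_i$ gives $z_{q+1}-\delta(J')-1\le\sigma_i\le b_i-t$. So this group vanishes by the second case of \eqref{eq:vanish}.
\end{proof}

\begin{theorem}\label{thm:bundlebound}
If $b_i\ge\sigma_i$ for all $i$, then
\[
R_\bd(T)\ge c\Bigl(1+\sum_{i=1}^k\frac{b_i-\sigma_i}{a_i+1}\Bigr).
\]
In particular, $R_\bd(T)=\Phi(T)$ if all the $M_i$ are uniform.
\end{theorem}

\begin{proof}
Let $E=E_1\boxtimes\cdots\boxtimes E_k$, of rank $\rho$. By Lemma~\ref{lem:bundle}, $E$ interpolates, and so does $E(t_1,\dots,t_k)^\vee$ whenever $t_i\le b_i-\sigma_i$ for all $i$. Start from $V=H^0(E)$, for which $h(V)\ge\rho c$, and apply Lemma~\ref{lem:growth} $b_i-\sigma_i$ times in the $i$-th slot, for each $i$. Since $h$ never exceeds $\rho|X|$, we obtain $\rho|X|\ge\rho c+\sum_i(b_i-\sigma_i)\rho c/\delta_i$.
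\end{proof}

The hypothesis holds for all monomials in at most three variables. If only one factor is not uniform, the gap between the two bounds can often be closed directly.

\begin{proposition}\label{prop:one}
Suppose that $M_2,\dots,M_k$ are uniform, and that $n_1=2$ or $b_1\ge s_1$. Then $R_\bd(T)=\Phi(T)$.
\end{proposition}

\begin{proof}
We choose a bundle $E$ on $\PP^{n_1}$, an integer $e\geq 0$, and subspaces $V_t\subseteq H^0(E(t))$ for $t\le0$.
\begin{itemize}
\item If $b_1\ge s_1$, let $E=\Oo(s_1)$ and $e=b_1-s_1$. Let $V_t$ be spanned by the monomials whose exponent of $\eta_{1j}$ is at most $a_{1j}$ for $0<j<n_1$.
\item Otherwise $n_1=2$. Let $E=E_1$, $e=b_1-a_{11}$ and $V_t=H^0(E(t))$. Here $E$ has rank $2$ and $h^0(E(m))=(m+\delta_{11})(m+\delta_{10}+\delta_{11})$ for $m\geq0$, so $c_1(E)=d_1-e$.
\end{itemize}
In both cases
\[
E^*(d_1-e)\cong E,\qquad \dim V_0=\rk(E)\deg(Z_1)\Bigl(1+\frac{b_1-a_1-e}{2\delta_1}\Bigr).
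\]
Moreover, an element of $V_t$ that vanishes on $Z_1$ lies in $\eta_{10}^{\delta_1}V_{t-\delta_1}$. This is clear in the first case. In the second it follows from the Koszul resolution, since $H^0(E(t-\delta_{11}))$ and $H^1(E(t-\delta_{10}-\delta_{11}))$ vanish by \eqref{eq:vanish}.

Let $U=\bigotimes_{i>1}H^0(E_i)$ and $U'=\bigotimes_{i>1}H^0(E_i^*(d_i-b_i+a_i))$. We claim that restriction to $X$ is injective on $V_0\otimes U$. If not, take a nonzero $f\in V_t\otimes U$ with $f\equiv0$ and $t$ minimal. By Lemma~\ref{lem:apolar}(a), $f=\eta_{10}^{\delta_1}f'$ with $f'\in V_{t-\delta_1}\otimes U$. As $X$ is reduced, $\eta_{10}f'\equiv0$, which contradicts the minimality of $t$. The same argument applies to $V_0\otimes U'$.

Enlarge $V_0\otimes U$ by Lemma~\ref{lem:growth}, $e$ times in the first slot and $b_i-a_i$ times in the $i$-th slot for $i>1$. Lemma~\ref{lem:apolar}(b), applied to the resulting space and to $V_0\otimes U'$, gives
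\[
|X|\ge 2c\Bigl(1+\frac{b_1-a_1-e}{2\delta_1}\Bigr)+\frac{ce}{\delta_1}+c\sum_{i>1}\frac{b_i-a_i}{\delta_i}-c=\Phi(T).\qedhere
\]
\end{proof}

\section{Rigidity results}\label{sec:rigid}

When the $b_i$ are large, Lemma~\ref{lem:growth} is applied many times. If its inequality is often strict, we gain the missing amount directly. Otherwise it is an equality for many consecutive steps. We show that in this case $X$ behaves like a curve through $Z$, whose weighted tangent cone can be described well enough to recover the missing amount exactly.

Fix a nonempty set $\Lambda$ of indices $i$ with $n_i\ge2$, and split the monomials $M_i$ with $i\in\Lambda$. Write $Y=Y_0\times Y_\Lambda$, $Z=Z_0\times Z_\Lambda$ and $A=A_0\otimes A_\Lambda$, where the subscript $0$ refers to the other monomials, kept or split. If there are none, $Y_0$ is a point. Let $E_0$ be a bundle of rank $\rho$ on $Y_0$ such that both $E_0$ and $E_0^\vee$ interpolate on $Z_0$. Choose a subspace $U\subseteq H^0(E_0)$ that maps isomorphically onto $E_0|_{Z_0}$, and put $B=U\otimes A_\Lambda$. Thus $\dim B=\rho c$.

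For a set $Q$ of slots of $Y_\Lambda$, let $|Q|_i$ be the number of its slots that belong to $M_i$, and let
\[
V_Q=U\otimes H^0(\Oo(Q)).
\]
In our chart, $V_Q$ is the space of $U$-valued polynomials of degree at most one in each slot of $Q$. So $V_Q\subseteq V_{Q'}$ if $Q\subseteq Q'$, and restriction to $Z$ maps $V_Q$ to $B$.

Call $Q$ \emph{admissible} if $s_i\le|Q|_i\le b_i$ for all $i\in\Lambda$. The nonzero monomials of $A_\Lambda$ have degree at most $s_i$ in the $i$-th group of variables. Hence, for admissible $Q$, both $V_Q$ and $(E_0\boxtimes\Oo(Q))^\vee$ interpolate. Define
\[
H(Q)=\rho c\Bigl(1+\sum_{i\in\Lambda}\frac{|Q|_i-(s_i+a_i)/2}{\delta_i}\Bigr),\qquad \eps(Q)=h(V_Q)-H(Q).
\]
By Lemma~\ref{lem:growth}, $\eps(Q')-\eps(Q)$ is a nonnegative integer for admissible sets $Q\subseteq Q'$.

\begin{proposition}\label{prop:rigid}
Let $Q\subseteq Q'$ be admissible, with $|Q'\setminus Q|_i\ge2s_i$ for all $i\in\Lambda$. If $\eps(Q)=\eps(Q')$, then $\eps(Q')\ge0$.
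\end{proposition}

\begin{proof}
We may assume that $1\in\Lambda$. In this proof $i$ ranges over $\Lambda$, and $j<n_i$. Since $n_i\le s_i$, we can choose in $Q'\setminus Q$ distinct slots $q(i,j)$ of $M_i$, and a set $Q^*$ of further slots with $|Q^*|_i=s_i$. We will show that $\eps(Q^*)\ge0$. This suffices, because $Q^*\subseteq Q'$ is admissible.

Put $p=q(1,0)$ and $Q''=Q'\setminus\{p\}$. By hypothesis, equality holds in Lemma~\ref{lem:growth} whenever a slot of $Q'$ is added to a set lying between $Q$ and $Q'$. In the polynomial ring $\Pp=\CC[\eta_{ij}]$, let
\[
\xi_i=\eta_{i0}^{\delta_i},\qquad\omega_i=\prod_{j<n_i}\eta_{ij}^{a_{ij}}.
\]
For fixed $i$, the elements of $B$ killed by all the $\eta_{ij}$ form the subspace $\omega_iB$. So Lemma~\ref{lem:growth}(b) says that $\bar g\in\omega_iB$.

We begin by expanding sections as power series in $\eta_{p0}$. Let $B_0\subseteq B$ be spanned by the products of $U$ with the monomials not involving $\eta_{10}$, so that $B=B_0\oplus\eta_{10}B$. Choose a space $K$, with $U\subseteq K\subseteq V_Q$, that restricts isomorphically onto $B_0$. Let $F=B_0[[t]]$, and let $\theta:F\to B/\omega_1B$ be the surjection given by $t\mapsto\eta_{10}$.

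\begin{claim}\label{cl:1}
There are a linear map $\Psi:V_{Q''}\to F$ and, for every coordinate $v$ of a slot $q\in Q''\setminus Q$, a $\CC[[t]]$-linear operator $\mu_v$ on $F$, with the following properties.
\begin{enumerate}[\rm(1)]
\item $\Psi(f)=0$ if $f\equiv0$, and $\Psi(u)=u$ for $u\in U$.
\item $\Psi(vf)=\mu_v\Psi(f)$ for $f\in V_{Q''\setminus\{q\}}$. Operators from different slots commute.
\item $\theta\Psi(f)=\bar f$ modulo $\omega_1B$, and $\theta\mu_v=\bar v\,\theta$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:1}]
Let $f_0=f\in V_{Q''}$. Repeated use of Lemma~\ref{lem:growth}(a) for the slot $p$ gives
\begin{equation}\label{eq:expand}
f_m\equiv r_m+\eta_{p0}f_{m+1}+g_m,\qquad r_m\in K,\quad f_{m+1},g_m\in V_{Q''},\quad\eta_{p0}g_m\equiv0 ,
\end{equation}
for all $m\ge0$. By Lemma~\ref{lem:apolar}(a) and Lemma~\ref{lem:growth}(b),
\begin{equation}\label{eq:expandZ}
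\bar f_m=\bar r_m+\eta_{10}\bar f_{m+1}\quad\text{modulo }\omega_1B.
\end{equation}
Define $\Psi(f)=\sum_m\bar r_mt^m$.

Suppose that $\eta_{p0}f_m\equiv0$. Then $\bar f_m\in\omega_1B\subseteq\eta_{10}B$, so $r_m=0$ by \eqref{eq:expandZ}. Now \eqref{eq:expand} gives $\eta_{p0}^2f_{m+1}\equiv0$, that is, $\eta_{p0}f_{m+1}\equiv0$. By induction, every expansion of a section $f\equiv0$ has $r_m=0$ for all $m$. Linear combinations of expansions are expansions, so $\Psi$ is well defined and linear. Clearly $\Psi(r)=\bar r$ for $r\in K$. This proves (1).

Define $\mu_v$ by $\mu_v\bar r=\Psi(vr)$ for $r\in K$. If $f\in V_{Q''\setminus\{q\}}$, the expansion \eqref{eq:expand} can be carried out inside $V_{Q''\setminus\{q\}}$. Multiplying it by $v$ gives the first step of an expansion of $vf_m-vr_m$. Hence $\Psi(vf_m)=\Psi(vr_m)+t\Psi(vf_{m+1})$, and iterating yields $\Psi(vf)=\mu_v\Psi(f)$. If $v$ and $v'$ belong to different slots, then $\mu_v\mu_{v'}\bar r=\Psi(vv'r)=\mu_{v'}\mu_v\bar r$. This proves (2).

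The first part of (3) follows from \eqref{eq:expandZ}, since $\eta_{10}$ is nilpotent. Applied to $vr$, it gives the second part on $B_0$, and hence on $F$.
\end{proof}

Make $F$ a $\Pp$-module by letting $\eta_{10}$ act as $t$ and every other $\eta_{ij}$ as $\mu_v$, where $v=\eta_{q(i,j),j}$. These operators commute, and $\theta$ is $\Pp$-linear. Call a monomial of $\Pp$ \emph{standard} if its exponent of $\eta_{ij}$ is at most $a_{ij}$ for all $(i,j)\ne(1,0)$. The module $F$ is free over $\CC[[t]]$, and $\theta$ induces an isomorphism $F/tF\to B/\eta_{10}B$. By Nakayama's lemma, every element of $F$ is uniquely a series $\sum_m m\,u_m$, with $m$ standard and $u_m\in U$.

Give $\eta_{ij}$ the weight $1/\delta_{ij}$. Let $F_{\ge w}$ consist of the series that involve only standard monomials of weight at least $w$. We have $\wt(\xi_i)=1$ and $\wt(\omega_i)\ge n_i/2\ge1$. A series lies in $\ker\theta$ exactly when each of its monomials is divisible by $\xi_1$ or by $\omega_1$. In particular,
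\begin{equation}\label{eq:ker}
\ker\theta\subseteq tF\cap F_{\ge1}.
\end{equation}

\begin{claim}\label{cl:2}
The associated graded space $G$ of $F$ is a graded $\Pp$-module, and $G=\bigoplus_{m\ \mathrm{standard}}mU$ with $mU\cong U$. Let $m\in\Pp$ be a monomial of degree at most $s_i$ in the $i$-th group of variables, for every $i$. Let $\tilde m$ be obtained from $m$ by placing its factors in distinct slots of $Q^*$. Then, for $u\in U$, the element $\Psi(\tilde mu)$ lies in $F_{\ge\wt(m)}$ and has class $mu$ in $G_{\wt(m)}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:2}]
For the first assertion, it suffices to show that $mU\subseteq F_{\ge\wt(m)}$ for every monomial $m$. If $m$ is not standard, it is divisible by some $\eta_{ij}^{\delta_{ij}}$ with $(i,j)\ne(1,0)$, and $\eta_{ij}^{\delta_{ij}}U\subseteq\ker\theta$. By \eqref{eq:ker}, $mu$ is then a $t$-adically convergent sum of terms $m'u'$, where $\wt(m')\ge\wt(m)$ and $m'$ has a larger exponent of $\eta_{10}$ than $m$. Descending induction on this exponent gives $mU\subseteq F_{\ge\wt(m)}+t^eF$ for every $e$. The inclusion follows, because $F_{\ge\wt(m)}$ is $t$-adically closed.

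Now let $v$ be a coordinate of a slot of $Q^*$, with $\bar v=\eta_{ij}$. By Claim~\ref{cl:1}, the operator $\mu_v-\eta_{ij}$ is linear over both $\Pp$ and $\CC[[t]]$, and it maps $U$ into $\ker\theta\subseteq F_{\ge1}$. So it raises the filtration by at least $1$, which is more than $\wt(\eta_{ij})$. Therefore $\mu_v$ induces multiplication by $\eta_{ij}$ on $G$. The second assertion now follows from parts (1) and (2) of Claim~\ref{cl:1}.
\end{proof}

\begin{claim}\label{cl:3}
In $G$ we have $\xi_iU=\xi_1U$ for all $i\in\Lambda$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:3}]
Let $i\ne1$, $q=q(i,0)$ and $y=\eta_{i0}$. In $F$ we have $\xi_iU\subseteq\ker\theta$. So there are endomorphisms $\kappa,\kappa'$ of $U$ such that
\begin{equation}\label{eq:kappa}
\xi_iu=\xi_1\kappa(u)+\omega_1\kappa'(u)\quad\text{in }G,
\end{equation}
where $\kappa'=0$ unless $\wt(\omega_1)=1$.

Fix $u\in U$. Since $\delta_1\le s_1$, the section $f=\tilde\xi_1u\in V_{Q^*}$ is defined, and $\bar f=0$. Apply the equality case of Lemma~\ref{lem:growth} to $V_{Q''\setminus\{q\}}$ and the slot $q$. It gives $f',g\in V_{Q''\setminus\{q\}}$ with
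\[
f\equiv\eta_{q0}f'+g,\qquad\eta_{q0}g\equiv0,\qquad\bar g\in\omega_iB.
\]
By Claim~\ref{cl:1}, $\Psi(f)=y\Psi(f')+\Psi(g)$ and $y\Psi(g)=0$. Hence $y\Psi(f)=y^2\Psi(f')$.

Restricting to $Z$ gives $y\bar f'\in\omega_iB$, so $\bar f'\in y^{a_i}B+(\omega_i/y)B$. Therefore
\[
\Psi(f')\in y^{a_i}F+(\omega_i/y)F+\ker\theta\subseteq F_{\ge1-1/\delta_i}.
\]
The class of $\Psi(f')$ in weight $1-1/\delta_i$ thus has the form $y^{a_i}u'+(\omega_i/y)u''$ with $u',u''\in U$. Here $u''=0$ unless $\wt(\omega_i)=1$. In that exceptional case $\omega_i=y\eta_{i1}$ and $\xi_i=y^2$, so $y\omega_i=\eta_{i1}\xi_i$. In all cases, Claim~\ref{cl:2} and \eqref{eq:kappa} give the following identity in $G$:
\[
y\xi_1u=y\xi_iu'+\eta_{i1}\xi_iu''
=y\xi_1\kappa(u')+y\omega_1\kappa'(u')+\eta_{i1}\xi_1\kappa(u'')+\eta_{i1}\omega_1\kappa'(u'').
\]
The four monomials on the right are standard and distinct. So $\kappa(u')=u$ and $\kappa'(u')=0$, which means that $\xi_iu'=\xi_1u$. This shows $\xi_1U\subseteq\xi_iU$, and equality follows because $\dim\xi_1U=\dim U$.
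\end{proof}

It remains to count. Let $m$ be one of the monomials that form a basis of $A_\Lambda$, and let $e_i$ be its degree in the $i$-th group of variables. Claim~\ref{cl:2} applies to $m\prod_i\xi_i^{l_i}$ whenever $0\le l_i\le\lfloor(s_i-e_i)/\delta_i\rfloor$. By Claim~\ref{cl:3}, the associated graded space of $\Psi(V_{Q^*})$ therefore contains
\[
m\,\xi_1^{\,l}\,U\qquad\text{for }0\le l\le\sum_i\lfloor(s_i-e_i)/\delta_i\rfloor .
\]
As $m$ and $l$ vary, the monomials $m\xi_1^l$ are standard and distinct, so these subspaces are independent.

Write $s_i-e_i=\alpha+\beta$, where $a_i-\alpha$ is the exponent of $\eta_{i0}$ in $m$. For a uniformly random $m$, the number $\alpha$ is uniform on $\{0,\dots,a_i\}$. It is independent of $\beta$, which has mean $(s_i-a_i)/2$. Since $\sum_{\alpha=0}^{a_i}\lfloor(\alpha+\beta)/\delta_i\rfloor=\beta$, the mean of $\lfloor(s_i-e_i)/\delta_i\rfloor$ is $(s_i-a_i)/(2\delta_i)$. We conclude that
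\[
h(V_{Q^*})\ge\dim\Psi(V_{Q^*})\ge\rho c\Bigl(1+\sum_{i\in\Lambda}\frac{s_i-a_i}{2\delta_i}\Bigr)=H(Q^*).\qedhere
\]
\end{proof}

Let $C=\rho c\sum_{i\in\Lambda}(s_i-a_i)/(2\delta_i)$. The last computation shows that $C$ is an integer.

\begin{corollary}\label{cor:H}
If $Q$ is admissible and $|Q|_i\ge(2C+1)s_i$ for all $i\in\Lambda$, then $h(V_Q)\ge H(Q)$.
\end{corollary}

\begin{proof}
Choose $Q_0\subseteq\cdots\subseteq Q_C\subseteq Q$ with $|Q_l|_i=(2l+1)s_i$. By Lemma~\ref{lem:apolar}(a), $\eps(Q_0)\ge-C$. Suppose that $\eps(Q)<0$. Then all the $\eps(Q_l)$ are negative, so Proposition~\ref{prop:rigid} gives $\eps(Q_{l+1})\ge\eps(Q_l)+1$ for $l<C$. Hence $\eps(Q_C)\ge0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is Theorem~\ref{thm:upper}. For the other two parts we make the following choices.
\begin{itemize}
\item For (ii), let $\Lambda$ index the non-uniform monomials, and keep the others. Let $E_0$ be the external product of the bundles $E_i$ of Lemma~\ref{lem:bundle} for $i\notin\Lambda$. Let $\Pi$ be the list in which the slot of $M_i$ occurs $b_i-a_i$ times, for each $i\notin\Lambda$.
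\item For (iii), let $\Lambda$ index the non-binary monomials, and split all the monomials. Let $E_0$ be the twist of $\Oo$ by $a_i$ slots of $M_i$, for each $i\notin\Lambda$. Let $\Pi$ consist of $b_i-a_i$ further slots of each such $M_i$; this leaves $a_i$ of its slots unused.
\end{itemize}
In both cases it suffices to prove $|X|\ge\Phi(T)$. The bundles $E_0$ and $E_0'=E_0(\Pi)^\vee$ interpolate on $Z_0$, hence so do $E_0^\vee=E_0'(\Pi)$ and $(E_0')^\vee=E_0(\Pi)$. Their rank $\rho$ is at most $n_1!\cdots n_k!$. If $\Lambda=\emptyset$, applying Lemma~\ref{lem:growth} along $\Pi$, starting from $H^0(E_0)$, gives $\rho|X|\ge\rho\Phi(T)$.

Suppose that $\Lambda\ne\emptyset$, and put $s=s_1+\cdots+s_k$. Since $\delta_i\ge2$, we have $4C+1\le\rho cs$. So $b_i\ge N\ge(4C+1)s_i$ for $i\in\Lambda$, that is, $d_i\ge2(2C+1)s_i$. We can therefore divide the slots of $Y_\Lambda$ into two complementary sets $Q$ and $Q^c$ that both satisfy the hypotheses of Corollary~\ref{cor:H}.

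Let $V$ be obtained from $V_Q$ by applying Lemma~\ref{lem:growth} along $\Pi$. Let $V'$ be the space $V_{Q^c}$ constructed from $E_0'$ in place of $E_0$. These are spaces of sections of $E=E_0(\Pi)\boxtimes\Oo(Q)$ and of $E^\vee$. By Lemma~\ref{lem:apolar}(b) and Corollary~\ref{cor:H},
\begin{align*}
\rho|X|&\ge h(V)+h(V')-\rho c
\ge H(Q)+\rho c\sum_{i\notin\Lambda}\frac{b_i-a_i}{\delta_i}+H(Q^c)-\rho c\\
&=\rho c\Bigl(1+\sum_{i\in\Lambda}\frac{d_i-s_i-a_i}{\delta_i}+\sum_{i\notin\Lambda}\frac{b_i-a_i}{\delta_i}\Bigr)=\rho\,\Phi(T).\qedhere
\end{align*}
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The threshold $N$ comes from the pigeonhole argument of Corollary~\ref{cor:H}, and it grows exponentially with $k$. We were unable to remove it, and we know of no example showing that a threshold is needed.

\begin{question}
Is $R_\bd(T)=\Phi(T)$ for every tensor product of monomials?
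\end{question}

A first test case is $xy^2z^2\otimes xy^2z^2$, where $\Phi(T)=72$ and the product of the two Waring ranks is $81$.

A positive answer, even just for the tensors $M\otimes W_d$, would also give the border rank of every monomial $M$. Indeed, if $M$ has border rank $r$, there is a polynomial family $M(z)$ with $M(0)=M$ whose members have Waring rank at most $r$ for $z\ne0$. Up to a scalar, $M\otimes W_d$ is the coefficient of $z$ in $M(z^2)\otimes(x+zy)^d$. Interpolation, as in \cite{CJZ}, gives $R_\bd(M\otimes W_d)\le rd+O(1)$ as $d\to\infty$. On the other hand, $\Phi(M\otimes W_d)=c(M)\,d+O(1)$, where $c(M)$ is the cactus rank of $M$. Hence $r\ge c(M)$, which matches the upper bound of \cite{LT}. By \cite{Oed}, Young flattenings cannot prove this inequality for all monomials.

\end{document}
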